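# TASEP and generalizations: A short proof of the exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matetski and Remenik expressed the multipoint distributions of a class of TASEP-like particle systems as Fredholm determinants whose kernel involves a random walk stopped at a curve. We give a short, self-contained proof of their theorem, in continuous and discrete time, including the staggered times which encode parallel update and caterpillars. Removing the particles one at a time writes the probability as a finite determinant of polynomials. An optional stopping identity and one triangular inversion reduce the Fredholm determinant to the same expression. No point process is constructed and no biorthogonalization problem is solved.

## 1. Introduction and main result

The transition probabilities of the totally asymmetric simple exclusion process (TASEP) are determinants [Sch97], and so are those of several variants with blocking or pushing [DW08, BF08]. Scaling limits require the joint law of a few particles out of many, which these determinants do not display. In [Sas05, BFPS07] that law was written as a Fredholm determinant by lifting the system to a signed point process on Gelfand–Tsetlin patterns. The kernel was characterized by a biorthogonalization problem, whose solution in terms of random walk hitting times led to the KPZ fixed point [MQR21].

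Matetski and Remenik [MR23a] carried out this program for a general class of chains. Their proof applies the Eynard–Mehta theorem along space-like paths to particles with distinct speeds, and passes to equal speeds by analytic continuation. It then finds the biorthogonal functions from a boundary value problem, which is solved with nested contour integrals.

Several other derivations are known. The formula was checked against the Kolmogorov equation in [NQR20] for continuous time TASEP and PushASEP; as noted there, that argument does not cover discrete time. Inhomogeneous systems are treated in [BLSZ23, MR23b], again through determinantal point processes. For continuous time TASEP, [LT26] recovers the path-integral form of the formula from the multi-time distribution of [Liu22], following [LL25]. For Bernoulli last passage percolation, [Rah26] combines the Eynard–Mehta method with a solution of the biorthogonalization problem by Gončarov polynomials.

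Here we prove the general theorem of [MR23a] directly, by showing that both of its sides equal one finite determinant. Apart from the residue theorem and linear algebra, we use only standard properties of trace class determinants [Sim05, Ch. 3], chiefly multiplicativity and $\det(I-AB)=\det(I-BA)$.

The ingredients have antecedents. Row operations on Schütz determinants are basic to [Sas05, BFPS07]. Lem. 2.1(iii) is a form of the convolution identity of [Joh10] and [MR23a, Prop. A.1], obtained here by counting dimensions. Lem. 3.1 is a position space counterpart of the reproducing property of hitting expectations in [LL25, Thm. 3.4] and [LT26]. Our finite determinant is a version of the path-integral formulas of [PS02, BCR15, MQR21]. Passing between finite and Fredholm determinants is a classical device, used recently for TASEP in [BLL26, LT26].

### 1.1. Notation and conventions

Write $[n]=\{1,\dots,n\}$ and $\Omega_n=\{x\in\mathbb Z^n:x_1>\dots>x_n\}$. Let $\gamma_r$ be the positively oriented circle $|w|=r$, and $\delta_y$ the indicator of the point $y$. The operators $\chi_a$ and $\bar\chi_a$ multiply a function on $\mathbb Z$ by $\mathbf 1_{x>a}$ and $\mathbf 1_{x\le a}$; we allow $a=-\infty$. Times are either all integers or all real. Fredholm determinants are defined by their series, so they do not change when the kernel is conjugated by a multiplication operator.

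### 1.2. Main result

Let $X_s=(X_s(1),\dots,X_s(N))$ be a Markov chain on $\Omega_N$ such that, for $s\ge0$,
$$
\mathbb P(X_s=x\mid X_0=y)=\det\big[F_{k-i}(x_i-y_k,s)\big]_{i,k\in[N]},\qquad
F_n(x,s)=\frac1{2\pi\mathrm i}\oint_{\gamma_{\bar\rho}}\Big(\frac w{w-1}\Big)^n\frac{\varphi(w)^s}{w^{x+1}}\,dw. \tag{1.1}
$$

**Assumption 1.1.** The function $\varphi$ is analytic and has no zeros on an annulus $\rho\le|w|\le\bar\rho$ with $0<\rho<1<\bar\rho$, and $\varphi(1)=1$.

In continuous time, powers of $\varphi$ are taken with the branch of $\log\varphi$ on the annulus which vanishes at $1$, as (1.1) presupposes.

Fix an integer $\kappa\ge0$, a time $t$, and $r,\theta\in(\rho,1)$. Put $t_n=t-\kappa(n-1)$ and $\alpha=(1-\theta)\theta^{-1}\varphi(\theta)^{-\kappa}$. With $\varepsilon>0$ small, define
$$
\begin{aligned}
\mathcal Q^n(z_1,z_2)&=\frac{\alpha^n}{2\pi\mathrm i}\oint_{\gamma_r}\frac{\theta^{z_1-z_2}}{w^{z_1-z_2-n+1}}\Big(\frac{\varphi(w)^\kappa}{1-w}\Big)^n dw,\\
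\mathcal S_{-t,-n}(z_1,z_2)&=\frac{\alpha^{1-n}}{2\pi\mathrm i}\oint_{\gamma_r}\frac{\theta^{z_2-z_1}}{w^{z_2-z_1+n+1}}(1-w)^n\varphi(w)^{t_n}\,dw,\\
\bar{\mathcal S}_{-t,n}(z_1,z_2)&=\frac{\alpha^{n-1}}{2\pi\mathrm i}\oint_{\gamma_\varepsilon}\frac{(1-w)^{z_2-z_1+n-1}}{\theta^{z_2-z_1}w^n}\,\varphi(1-w)^{-t_n}\,dw .
\end{aligned}\tag{1.2}
$$
If $\kappa=0$, or under Assum. 1.3(b) below, $\mathcal Q$ is the transition matrix of a random walk $B$. Given $y\in\mathbb Z^N$, let $\tau=\min\{0\le j<N:B_j>y_{j+1}\}$, with $\min\emptyset=\infty$, and set
$$
\begin{aligned}
\bar{\mathcal S}^{\operatorname{epi}(y)}_{-t,n}(z_1,z_2)&=\mathbb E_{B_0=z_1}\big[\bar{\mathcal S}_{-t,n-\tau}(B_\tau,z_2)\mathbf 1_{\tau<n}\big],\\
K_t(n,\cdot\,;n',\cdot)&=-\mathcal Q^{n'-n}\mathbf 1_{n<n'}+(\mathcal S_{-t,-n})^*\,\bar{\mathcal S}^{\operatorname{epi}(y)}_{-t,n'},
\end{aligned}\tag{1.3}
$$
where $*$ denotes the transpose. Fix $1\le n_1<\dots<n_m\le N$ and $a\in\mathbb R^m$. On $\ell^2(\{n_1,\dots,n_m\}\times\mathbb Z)$, let $\bar\chi_a$ act as $\bar\chi_{a_i}$ at level $n_i$.

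**Theorem 1.2** ([MR23a, Thm. 1.2]). *Let Assum. 1.1 hold and take $\kappa=0$. For every $t\ge0$ and $y\in\Omega_N$,*
$$
\mathbb P\big(X_t(n_i)>a_i,\ i\in[m]\ \big|\ X_0=y\big)=\det(I-\bar\chi_aK_t\bar\chi_a).
$$

For $\kappa\ge1$ the particles start at different times. Let $T_k=-\kappa(k-1)$, and let $\mathcal E_\kappa$ be the event that, for each $k$, particle $k$ does not move up to time $T_k$.

**Assumption 1.3.** The integer $\kappa\ge1$, the vector $y\in\mathbb Z^N$ and the function $\varphi$ satisfy:

(a) $\mathbb P(X_0=x\mid X_{T_N}=y,\mathcal E_\kappa)=\det[F_{k-i}(x_i-y_k,-T_k)]_{i,k\in[N]}$ for $x\in\Omega_N$.

(b) $\varphi(w)=\sum_{i\le d}b_iw^i$ is analytic on $|w|\ge\rho$, with $d\le1$, $b_i\ge0$ and $b_d>0$.

(c) $y_k-y_{k+1}\ge\kappa d$ for $k<N$.

**Theorem 1.4** ([MR23a, Thm. 1.4]). *Under Assums. 1.1 and 1.3, for every $t\ge\kappa(n_m-1)$,*
$$
\mathbb P\big(X_{t_{n_i}}(n_i)>a_i,\ i\in[m]\ \big|\ X_{T_N}=y,\ \mathcal E_\kappa\big)=\det(I-\bar\chi_aK_t\bar\chi_a). \tag{1.4}
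$$

**Remark 1.5.** In (a), the column containing $y_k$ carries the time $-T_k$, as in [MR23a, Sec. 4]; the display in Assum. 1.3 of that paper lists these times in reverse order. Condition (c) is not displayed in that assumption, where the admissible $y$ are left to each application. It is, however, used in the proof given there, which invokes [MR23a, Thm. 5.15] and hence requires $y_k-y_{k+1}\ge\kappa$. That requirement implies (c). For $d=0$, condition (c) also admits the weakly ordered data used there for left jumps.

A final clause of [MR23a, Thm. 1.4] allows all $t\ge0$ if the chain satisfies the following identity, for all $s\ge0$, $y\in\Omega_N$, $x_1\in\mathbb Z$ and $y_1>z_2>\dots>z_N$:
$$
\sum_{x_2,\dots,x_N:\ x\in\Omega_N}\mathbb P(X_s=x\mid X_0=y)\det\big[F_{k-i}(z_i-x_k,-s)\big]_{i,k=2}^N=F_0(x_1-y_1,s)\prod_{i=2}^N\mathbf 1_{z_i=y_i}. \tag{1.5}
$$
The clause is intended for right Bernoulli jumps. In fact (1.5), as written, fails for that model: for $N=2$, $s=1$, $y=(0,-1)$, $x_1=0$, $z_2=-1$ and jump probability $p<1/2$, its sides are $1$ and $1-p$. We therefore prove both the clause and its intended application.

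**Proposition 1.6.** *Let Assums. 1.1 and 1.3 hold. Suppose that the conditioned chain is defined at negative times, that is, $y\in\Omega_N$ and $\mathcal E_\kappa$ has positive probability. Then (1.4) holds for all $t\ge0$ in each of these cases:*

(i) *$X$ satisfies (1.5);*

(ii) *$X$ is discrete time TASEP with right Bernoulli jumps and sequential update, so that $\varphi(w)=1-p+pw$, and $0<p<1/2$.*

### Outline

Sec. 2 writes the probability as a finite determinant. Sec. 3 does the same for the Fredholm determinant and concludes the proof of both theorems. Prop. 1.6 is proved in Appdx. A.

## 2. Determinantal measures and removal of particles

### 2.1. Polynomial parts

For $f:\mathbb Z\to\mathbb C$ write $\hat f(w)=\sum_xf(x)w^x$. Let $\mathcal A_n$ be the space of those $f$ for which $\hat f$ converges in some annulus $1-\varepsilon<|w|<1$ and $(1-w)^n\hat f(w)$ extends analytically across the unit circle. Thus $\mathcal A_0$ consists of the functions which decay exponentially in both directions.

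The union $\mathcal A$ of these spaces is closed under convolution. We call $\hat u$ the symbol of convolution by $u$, and introduce the commuting operators
$$
D\ \text{ with symbol }\tfrac{1-w}{w},\qquad R_s\ \text{ with symbol }\varphi(w)^s,\qquad Q=R_\kappa D^{-1},\qquad S_n=R_{t_n}D^n .
$$
They are invertible on $\mathcal A$. Note that $Df(x)=f(x+1)-f(x)$ and $QS_n=S_{n-1}$.

The *polynomial part* of $f\in\mathcal A_n$ is
$$
\Pi f(x)=-\operatorname*{Res}_{w=1}\ \hat f(w)\,w^{-x-1}.
$$
It belongs to the space $\mathcal P_n$ of polynomials of degree less than $n$. Moving the contour in Cauchy's formula across the unit circle gives
$$
f(x)-\Pi f(x)=\frac1{2\pi\mathrm i}\oint_{\gamma_{1+\varepsilon}}\hat f(w)\,w^{-x-1}dw. \tag{2.1}
$$
Since $\bar\chi_cf\in\mathcal A_0$, the operator $\chi_c$ preserves $\mathcal A_n$, and $\Pi\chi_cf=\Pi f$.

The operators $D$, $R_s$ and $Q^{-1}$ have exponentially decaying kernels, so they also act on polynomials. They multiply $x\mapsto w^{-x-1}$ by their symbol for $w$ near $1$, and hence commute with $\Pi$. As $\varphi(1)=1$, the operator $R_s$ preserves the leading term of every polynomial, so it has determinant $1$ on $\mathcal P_n$.

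For $f\in\mathcal A_n$ let $\ell_n(f)=\lim_{w\to1}(1-w)^n\hat f(w)$. Then $\ell_0(f)=\sum_xf(x)$ and $\ell_{n+1}(Qf)=\ell_n(f)$. For $n\ge1$ we also have $\ell_n(\chi_cf)=\ell_n(f)=D^{n-1}\Pi f$.

For $f_1,\dots,f_n\in\mathcal A_n$ define
$$
W(f_1,\dots,f_n)=\det\big[D^{i-1}\Pi f_k(0)\big]_{i,k\in[n]}.
$$
This is the determinant of the coordinates of $\Pi f_1,\dots,\Pi f_n$ in the basis $\binom x{i-1}$ of $\mathcal P_n$. Empty determinants equal $1$. Expansion along the last row gives
$$
W(f_1,\dots,f_n)=\ell_n(f_n)\,W(f_1,\dots,f_{n-1})\qquad\text{if }f_1,\dots,f_{n-1}\in\mathcal A_{n-1}. \tag{2.2}
$$

### 2.2. Three rules for determinantal measures

Let $Jf(x)=-\sum_{z\ge x}f(z)$. For $f\in\mathcal A_0$ and $j\ge0$, summing geometric series gives
$$
J^jf(x)=\frac1{2\pi\mathrm i}\oint_{\gamma_{1+\varepsilon}}\Big(\frac w{1-w}\Big)^j\hat f(w)\,w^{-x-1}dw. \tag{2.3}
$$
In particular $Jf=D^{-1}f\in\mathcal A_0$ when $\ell_0(f)=0$.

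To $h=(h_1,\dots,h_n)\in\mathcal A_0^n$ we attach the complex measure
$$
\mu_h(x)=\det\big[J^{n-i}h_k(x_i)\big]_{i,k\in[n]},\qquad x\in\Omega_n .
$$
With $g=\sum_k|h_k|$ we have
$$
|\mu_h(x)|\le n!\prod_{i\in[n]}|J^{n-i}g(x_i)|. \tag{2.4}
$$
Summing the product over $x_1,\dots,x_{n-1}\ge x_n$ gives $g(x_n)\prod_{j=2}^n|J^jg(x_n)|$. This decays exponentially, because $J^jg$ grows at most polynomially. So the right side of (2.4) is summable over $\Omega_n$.

The determinants of Sec. 1.2 are of this form. For any $y\in\mathbb Z^n$ and times $s_1,\dots,s_n$,
$$
\det\big[F_{k-i}(x_i-y_k,s_k)\big]_{i,k\in[n]}=\mu_h(x)\qquad\text{with }h_k=R_{s_k}D^{n-k}\delta_{y_k}, \tag{2.5}
$$
since by (2.3) the two matrices differ only by the signs $(-1)^{k-i}$. When $y\in\Omega_n$ and all $s_k$ equal $s$, we denote (2.5) by $P^{(n)}_s(y,x)$. Operators act on $h$ componentwise.

**Lemma 2.1.** *Let $1\le n\le N$ and $h\in\mathcal A_0^n$.*

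(i) *$\mathbf 1_{x_n>c}\,\mu_h(x)=\mu_{\chi_ch}(x)$.*

(ii) *If $\ell_0(h_k)=0$ for all $k<n$, then summing $\mu_h$ over $x_n$ gives $\ell_0(h_n)\,\mu_{(D^{-1}h_1,\dots,D^{-1}h_{n-1})}$.*

(iii) *The first $n$ particles of $X$ form a Markov chain with transition kernel $P^{(n)}_s$, and $\mu_hP^{(n)}_s=\mu_{R_sh}$ for $s\ge0$.*

*Proof.* (i) If $x_n\le c$, the last row of the matrix on the right vanishes. Otherwise all $x_i$ exceed $c$, and $J^j\chi_ch_k=J^jh_k$ on $(c,\infty)$.

(ii) The case $n=1$ is immediate. For $n\ge2$, summing over $x_n<x_{n-1}$ turns the entries of the last row into $\ell_0(h_k)+Jh_k(x_{n-1})$. Subtract the preceding row to obtain $(0,\dots,0,\ell_0(h_n))$, and expand.

(iii) By (ii), summing (2.5) over $x_n$ gives the same determinant of size $n-1$, which does not involve $y_n$. Iterating from $N$ downwards proves the first assertion.

For $y\in\Omega_n$ let $e_k(y)=D^{n-k}\delta_{y_k}$. By (2.5), $\mu_{R_se(y)}=P^{(n)}_s(y,\cdot)$, and in particular $\mu_{e(y)}=\delta_y$. Hence the second assertion holds for $h=e(y)$.

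Now fix a finite interval $\Lambda\subset\mathbb Z$. For $y\in\Omega_n\cap\Lambda^n$, the functions $e_k(y)$ are supported in $[y_n,y_1]$, so they lie in $\mathbb C^\Lambda$. The $\binom{|\Lambda|}n$ wedges $e_1(y)\wedge\dots\wedge e_n(y)$ are linearly independent, because their images $\delta_y$ under $h\mapsto\mu_h$ are. They therefore form a basis of $\bigwedge^n\mathbb C^\Lambda$. Both sides of the assertion are multilinear and alternating in $h$, so it holds for every $h$ supported in $\Lambda$. For general $h$, apply this to $\mathbf 1_\Lambda h$ and let $\Lambda\uparrow\mathbb Z$, using (2.4) and dominated convergence. ∎

### 2.3. The distribution function

Fix $c_1,\dots,c_N\in[-\infty,\infty)$ and put
$$
\Gamma_n=Q\chi_{c_1}Q\chi_{c_2}\cdots Q\chi_{c_n}:\ \mathcal A_0\longrightarrow\mathcal A_n .
$$
A chain started from a summable complex measure defines, by linearity, a complex measure on trajectories.

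**Proposition 2.2.** *Start the first $n$ particles at time $t_n$ from $\mu_h$, where $h\in\mathcal A_0^n$. The mass of the event $\{X_{t_i}(i)>c_i,\ i\in[n]\}$ is $W(\Gamma_nh_1,\dots,\Gamma_nh_n)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. By Lem. 2.1(i), neither quantity changes when $h$ is replaced by $\chi_{c_n}h$. So assume $h=\chi_{c_n}h$; the condition on particle $n$ is then automatic. Neither quantity changes when the $h_k$ are recombined by a matrix of determinant $1$, so we may also assume $\ell_0(h_k)=0$ for $k<n$. Then $Qh_k\in\mathcal A_0$ for $k<n$.

By Lem. 2.1(ii) and (iii), the law of the first $n-1$ particles at time $t_{n-1}=t_n+\kappa$ is $\ell_0(h_n)\,\mu_{(Qh_1,\dots,Qh_{n-1})}$. By induction the mass is
$$
\ell_0(h_n)\,W(\Gamma_{n-1}Qh_1,\dots,\Gamma_{n-1}Qh_{n-1}).
$$
Here $\Gamma_{n-1}Qh_k=\Gamma_nh_k$ lies in $\mathcal A_{n-1}$ for $k<n$, and $\ell_0(h_n)=\ell_n(\Gamma_nh_n)$. The claim follows from (2.2). ∎

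When $\kappa=0$ no time passes between removals, so the dimension count in Lem. 2.1(iii) is not needed for Thm. 1.2.

## 3. The hitting kernel and its Fredholm determinant

In this section either $\kappa=0$ and $y\in\Omega_N$, or Assum. 1.3(b) and (c) hold. In the first case $\kappa d$ is read as $0$.

### 3.1. An optional stopping identity

We first take the factors $\alpha$ and $\theta$ out of the kernel. Substituting $w\mapsto1-w$ in the third integral of (1.2), we find
$$
\begin{aligned}
\mathcal Q^n(x,z)&=\alpha^n\theta^{x-z}\,(Q^n\delta_z)(x),\\
(\mathcal S_{-t,-n})^*(x,z)&=\alpha^{1-n}\theta^{x-z}\,(S_n\delta_z)(x),\\
\bar{\mathcal S}_{-t,n}(x,z)&=\alpha^{n-1}\theta^{x-z}\,(\Pi S_n^{-1}\delta_z)(x).
\end{aligned}
$$
Moreover $\Pi S_{n-j}^{-1}\delta_z=Q^{-j}\Pi S_n^{-1}\delta_z$, and this vanishes for $j\ge n$. Define $H:\mathcal P_N\to\mathcal A$ by
$$
Hp=\sum_{j=0}^{N-1}(\bar\chi_{y_1}Q)\cdots(\bar\chi_{y_j}Q)\,\chi_{y_{j+1}}Q^{-j}p. \tag{3.1}
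$$
The $j$th term corresponds to the event $\tau=j$. Splitting the expectation in (1.3) over these events gives $K_t(n,x;n',x')=\alpha^{n'-n}\theta^{x-x'}K(n,x;n',x')$, where
$$
K(n,\cdot\,;n',x')=\big(-Q^{n'-n}\mathbf 1_{n<n'}+S_nH\,\Pi S_{n'}^{-1}\big)\delta_{x'}. \tag{3.2}
$$
The prefactor is a conjugation, so we may work with $K$.

For $k\in[N]$ let
$$
g_k=Q^{k-1}\mathbf 1_{(y_k,\infty)}=R_{\kappa(k-1)}D^{-k}\delta_{y_k}\in\mathcal A_k .
$$
Since $\ell_k(g_k)=1$, (2.2) gives $W(g_1,\dots,g_N)=1$. In particular the $\Pi g_k$ form a basis of $\mathcal P_N$. Up to the factors just removed, $g_k(z)$ is the probability that the walk started at $z$ has $B_{k-1}>y_k$. The next lemma evaluates this probability by stopping the walk at $\tau$.

**Lemma 3.1.** *$H\Pi g_k=g_k$ for every $k\in[N]$.*

*Proof.* We have $Q^{-j}\Pi g_k=\Pi Q^{-j}g_k$, and $Q^{-j}g_k$ has generating function
$$
\Big(\frac{w\,\varphi(w)^\kappa}{1-w}\Big)^{k-1-j}\,\frac{w^{y_k+1}}{1-w}.
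$$
For $j\ge k$ this has no pole at $1$, so the $j$th term of (3.1) vanishes.

For $j<k$ it is analytic in $|w|>1$. It is $O(|w|^{y_{j+1}})$ at infinity, because $y_k+\kappa d(k-1-j)\le y_{j+1}$. Sending the contour in (2.1) to infinity shows that $\Pi Q^{-j}g_k=Q^{-j}g_k$ on $(y_{j+1},\infty)$. Writing $\chi_{y_{j+1}}=I-\bar\chi_{y_{j+1}}$, the $j$th term of (3.1) is therefore $M_j-M_{j+1}$, where
$$
M_j=(\bar\chi_{y_1}Q)\cdots(\bar\chi_{y_j}Q)\,Q^{-j}g_k .
$$
The sum telescopes to $M_0-M_k$. Here $M_0=g_k$, and $M_k=0$ since $\bar\chi_{y_k}Q^{1-k}g_k=\bar\chi_{y_k}\mathbf 1_{(y_k,\infty)}=0$. ∎

### 3.2. Reduction to a finite determinant

Set $c_{n_i}=a_i$, and $c_n=-\infty$ for all other $n\in[N]$. Let
$$
h_k=S_Ng_k=R_{t_N-T_k}D^{N-k}\delta_{y_k},\qquad k\in[N]. \tag{3.3}
$$

**Proposition 3.2.** *For every $t$, $\ \det(I-\bar\chi_aK_t\bar\chi_a)=W(\Gamma_Nh_1,\dots,\Gamma_Nh_N)$.*

*Proof.* Consider functions $u=(u_n)_{n\in[N]}$ on $\{(n,x):x\le c_n\}$. By (3.2), the restriction of $K$ to this set is $-L+UV$, where
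$$
(Lu)_n=\bar\chi_{c_n}\sum_{n'>n}Q^{n'-n}u_{n'},\qquad
Vu=\sum_{n,x}u_n(x)\,\Pi S_n^{-1}\delta_x\in\mathcal P_N,\qquad
(Up)_n=\bar\chi_{c_n}S_nHp .
$$
If all $u_n$ lie in $\mathcal A_0$, summing under the residue gives $Vu=\sum_n\Pi S_n^{-1}u_n$.

Use the Hilbert norm $\|u\|^2=\sum_{n,x}|\lambda_n^xu_n(x)|^2$, which amounts to another conjugation. Take $1>\lambda_1>\dots>\lambda_N>\rho$ so close to $1$ that the finitely many exponentially decaying vectors used below have finite norm. Then $U$ is bounded, and so is $V$, whose coefficients are polynomials in $x$. For $n<n'$ and $\lambda_{n'}<\lambda<\lambda_n$, Cauchy's estimate gives
$$
\lambda_n^{x}\,|Q^{n'-n}\delta_{x'}(x)|\,\lambda_{n'}^{-x'}\le C(\lambda_n/\lambda)^x(\lambda/\lambda_{n'})^{x'},
$$
which is summable over $x\le c_n$, $x'\le c_{n'}$. So $L$ is trace class. It is also nilpotent, whence $\det(I+L)=1$ and
$$
\det(I+L-UV)=\det\nolimits_{\mathcal P_N}G,\qquad G=I-V(I+L)^{-1}U .
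$$

We compute $G$ on the basis vector $\Pi g_k$. Define $v_N=h_k$ and $v_{n-1}=Q\chi_{c_n}v_n$, so that $v_0=\Gamma_Nh_k$. Let $u_n=\bar\chi_{c_n}v_n\in\mathcal A_0$. Iterating $v_{n-1}=Qv_n-Qu_n$ gives
$$
v_n=S_ng_k-\sum_{n'>n}Q^{n'-n}u_{n'},\qquad 0\le n\le N. \tag{3.4}
$$
For $n\ge1$, multiply (3.4) by $\bar\chi_{c_n}$. By Lem. 3.1 the result is $(I+L)u=U\Pi g_k$. For $n=0$, apply $\Pi S_0^{-1}$ and use $S_0^{-1}Q^{n'}=S_{n'}^{-1}$. This gives
$$
S_0^{-1}\Pi\,\Gamma_Nh_k=\Pi g_k-Vu=G\,\Pi g_k .
$$
Finally take determinants of coordinates. The operator $S_0^{-1}=R_{-t-\kappa}$ has determinant $1$ on $\mathcal P_N$, and $W(g_1,\dots,g_N)=1$. Hence $\det G=W(\Gamma_Nh_1,\dots,\Gamma_Nh_N)$. ∎

### 3.3. Proof of the main result

*Proof of Thms. 1.2 and 1.4.* By Lem. 2.1(ii) and (iii), discarding the particles with labels above $n_m$ preserves (1.1) and Assum. 1.3(a). It does not affect the kernel at the levels $n_1,\dots,n_m$. So we may take $N=n_m$, and then $t_N\ge0$.

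The law of $X_{t_N}$ is $\mu_h$, with $h$ as in (3.3). For $\kappa=0$ this is (1.1) combined with (2.5). For $\kappa\ge1$ it follows from Assum. 1.3(a), (2.5), the Markov property at time $0$ and Lem. 2.1(iii). By Prop. 2.2 the probability equals $W(\Gamma_Nh_1,\dots,\Gamma_Nh_N)$, and by Prop. 3.2 so does the Fredholm determinant. ∎

**Remark 3.3.** Lem. 3.1 also yields the abstract kernel identity [MR23a, Thm. 5.15]. There $\varphi^\kappa$ and $\varphi^t$ are replaced by unrelated functions, analytic and without zeros on the annulus. The first equals $1$ at $w=1$, is analytic outside the annulus as well, and is $O(|w|^\kappa)$ at infinity; also $y_k-y_{k+1}\ge\kappa$. Sec. 3.1 applies unchanged, with $d=1$.

Put $\Psi^n_{n-k}=S_ng_k$, and define $\Phi^n_{n-k}$ by the expansion
$$
\Pi S_n^{-1}\delta_x=\sum_{k\le n}\Phi^n_{n-k}(x)\,\Pi g_k .
$$
The left side, evaluated at $z$, is a polynomial of degree $n-1$ in $z-x$, so $\Phi^n_{n-k}$ is a polynomial of degree $n-k$. Summing against $\Psi^n_{n-l}(x)$, $l\le n$, turns the left side into $\Pi g_l$. Thus the $\Phi^n_{n-k}$ form the unique basis of $\mathcal P_n$ dual to the $\Psi^n_{n-k}$. By Lem. 3.1, the second term of (3.2) equals $\sum_{k\le n'}\Psi^n_{n-k}(\cdot)\,\Phi^{n'}_{n'-k}(x')$, which is the biorthogonal form of the kernel.

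## Appendix A. Proof of Prop. 1.6

For $N=1$, Thm. 1.4 already allows all $t\ge0$, so let $N\ge2$.

### A.1. Chains satisfying (1.5)

We show that $\varphi\equiv1$. Then no particle moves and neither side of (1.4) depends on $t$, so the claim follows from Thm. 1.4.

Take $s=1$ in (1.5) and sum over $z_3,\dots,z_N$. By Lem. 2.1(ii) this gives (1.5) for two particles. The sums may be interchanged: by (2.4), the $\ell^1$ norm in $z$ of the determinant grows at most polynomially in $x$, while each coordinate of $X_1$ has exponential tails.

Fix $i<d$, and choose $y=(0,i-d)$ and $x_1=i$. For $x_2<i$,
$$
P^{(2)}_1\big(y,(i,x_2)\big)=b_i\,b_{x_2-i+d}+b_d\,(b_{x_2+1}-b_{x_2}).
$$
With $\varphi_i(w)=\sum_{j\le i}b_jw^j$, the generating function of this expression over $x_2<i$ is
$$
b_iw^{i-d}\varphi(w)+b_d\,\frac{1-w}{w}\,\varphi_i(w).
$$
Identity (1.5) says that, after division by $\varphi$, the negative powers in the Laurent series add up to $b_iw^{i-d}$. Hence $\frac{1-w}w\varphi_i/\varphi$ has no negative powers. Multiplying by $w/(1-w)$ on $\rho<|w|<1$, we see that $\varphi_i/\varphi$ has only positive powers, for every $i<d$.

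Suppose $b_i>0$ for some $i<d$. Then $w^i/\varphi=(\varphi_i-\varphi_{i-1})/(b_i\varphi)$ has only positive powers, and so does $w^d/\varphi$. This contradicts $\varphi_{d-1}/\varphi+b_dw^d/\varphi=1$. Therefore $\varphi(w)=w^d$. Since $\mathcal E_\kappa$ has positive probability, the first particle can stay put for a unit of time. So $b_0>0$ and $\varphi\equiv1$. ∎

### A.2. Right Bernoulli jumps

Again take $N=n_m$. One step of this chain updates the particles in the order $1,\dots,N$. Each tosses a coin and moves one site to the right with probability $p$ if that site is empty; see [DW08] for (1.1) in this case. The event $\mathcal E_\kappa$ involves only the coins of each particle $k$ up to time $T_k$. So the conditioned chain is the *frozen* chain, in which particle $k$ waits at $y_k$ until time $T_k$. We reproduce it by starting the ordinary chain from a signed measure.

The kernel $P_1^{(n)}$ is a product of $n$ operators $(1-p)I+pM$, where $M$ moves a given particle to the right when possible. Since $p<1/2$, a Neumann series inverts each factor on $\ell^1(\Omega_n)$, and the inverse moves mass only to the right. Define
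$$
\nu_1=\delta_{y_1},\qquad \nu_k=\Big(\nu_{k-1}\big(P^{(k-1)}_\kappa\big)^{-1}\Big)\otimes\delta_{y_k}.
$$
Each $\nu_k$ is a summable signed measure on $\Omega_k$, supported where $x_j\ge y_j$ for all $j$ and $x_k=y_k$.

Start the ordinary chain from $\nu_N$ at time $T_N$. Consider the positions of the first $k$ particles at time $T_k$, together with the trajectories of the particles $j>k$ over $[T_j,T_k]$. We claim that their joint law is the product of $\nu_k$ and the law of those trajectories in the frozen chain.

For $k=N$ this is clear. Assume it for some $k\ge2$. During the next $\kappa$ steps, particle $k$ starts from $y_k\le y_{k-1}-\kappa$, while particle $k-1$ stays at or to the right of $y_{k-1}$. So particle $k$ can be blocked only in the last of these steps. The motion of particles $k,\dots,N$ therefore depends on the first $k-1$ particles only through $X_{T_{k-1}}(k-1)$. Summing over the earlier positions of those $k-1$ particles leaves them with law $\nu_{k-1}$ at time $T_{k-1}$. Under this law $X_{T_{k-1}}(k-1)=y_{k-1}$, as in the frozen chain. This proves the claim for $k-1$.

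By the case $k=1$ and the Markov property, the two chains give the same joint law to the trajectories $(X_s(k))_{s\ge T_k}$, $k\in[N]$. In particular they give the same law to $X_0$. They also give the same mass to the event in (1.4), since $t\ge0$ means $t_k\ge T_k$.

It remains to treat $t_N<0$. Let $h$ be as in (3.3). By (2.5) and Lem. 2.1(iii), the invertible operator $P^{(N)}_{-t_N}$ carries $\mu_h$ to the law of $X_0$ in Assum. 1.3(a). It does the same to the law of the ordinary chain at time $t_N$, which must therefore be $\mu_h$. Props. 2.2 and 3.2 now give (1.4). ∎
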